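# Propagation of chaos for hard-sphere annihilation: total variation rates, uniformity in time, and a threshold for the hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lods, Nota and Pezzotti introduced a Kac system in which two colliding particles annihilate with probability α. They proved weak propagation of chaos for bounded kernels, and conjectured that the limiting hierarchy has a unique solution for hard spheres. We prove propagation of chaos in total variation for all kernels of at most linear growth. For hard spheres finite energy suffices. With four moments, the error in the ℓ-th correlation function has the optimal order ℓ²/N, with a constant that grows polynomially in time. For every α>0 we also obtain an algebraic rate that is uniform in time. Finally, we disprove both uniqueness conjectures. Among mixtures of product states, the hard-sphere hierarchy has a unique solution if and only if α≥1/2.

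## 1. Setting and results

### 1.1 The model

Fix $\alpha\in[0,1]$. Let $B(z,\omega)\ge0$ be a measurable kernel on $\mathbb R^3\times\mathbb S^2$, depending only on $|z|$ and $|z\cdot\omega|$, such that
$$\Sigma(z):=\int_{\mathbb S^2}B(z,\omega)\,d\omega\le C_B(1+|z|).$$
This covers all the kernels of [LNP]. We set $B(0,\cdot)=0$, which changes nothing when the initial law has a density. *Hard spheres* means $B=|z\cdot\omega|/2\pi$, so that $\Sigma(z)=|z|$.

Start with $N$ particles whose velocities are independent with law $f_0$. Each unordered pair of surviving particles, with velocities $v,v_*$, collides at rate $N^{-1}B(v-v_*,\omega)\,d\omega$. With probability $\alpha$ both particles disappear. Otherwise their velocities become
$$v'=v-((v-v_*)\cdot\omega)\omega,\qquad v_*'=v_*+((v-v_*)\cdot\omega)\omega .$$
The empirical measure and the rescaled correlation functions are
$$\mu_t=\frac1N\sum_i\delta_{v_i(t)},\qquad f^N_\ell(t)=N^{-\ell}\,\mathbb E\sum_{i_1,\dots,i_\ell\ \rm distinct}\delta_{(v_{i_1}(t),\dots,v_{i_\ell}(t))},$$
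where the sums run over surviving particles.

Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $(h,\varphi)=\int\varphi\,dh$. Let $\|h\|_q=(|h|,\langle v\rangle^q)$, and let $\|\cdot\|$ be the total variation norm. Let $\mathcal P$ be the set of nonnegative measures of mass at most 1. Put $\mathcal P_q=\{\mu\in\mathcal P:\|\mu\|_q<\infty\}$ and $\mathcal P_\infty=\bigcap_q\mathcal P_q$. For $\mu\in\mathcal P$ we write $n(\mu)=\|\mu\|$ and $m_q(\mu)=(\mu,|v|^q)$.

The annihilation Boltzmann equation is
$$\partial_tf=Q(f,f),\qquad (Q(g,h),\varphi)=\frac12\iint A\varphi(v,v_*)\,h(dv)\,g(dv_*),\tag{1.1}$$
where
$$A\varphi(v,v_*)=\int B(v-v_*,\omega)\big[(1-\alpha)(\varphi(v')+\varphi(v'_*))-\varphi(v)-\varphi(v_*)\big]d\omega .$$
A *weak solution* is a curve in $\mathcal P$ such that $\|f_t\|_1$ is locally integrable and $f_t=f_0+\int_0^tQ(f_s,f_s)\,ds$. It is *regular* if, in addition, $f_0\in\mathcal P_2$ and $\int_0^T\|f_t\|_3\,dt<\infty$ for all $T$.

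We treat two cases.

- **(G)** A general kernel as above, with $\alpha\in[0,1]$. We set $p=3$.
- **(H)** Hard spheres, with $\alpha\in(0,1]$. We set $p=2$.

In the theorems, $f_0$ is a probability measure in $\mathcal P_p$ and $f_t$ is the unique regular solution (Proposition 8; see [BL] for densities with three moments). Put
$$\mathcal E^N_\ell(t)=\|f^N_\ell(t)-f_t^{\otimes\ell}\|,\qquad \delta_N=\int\min\Big(\langle v\rangle^p,\frac{\langle v\rangle^{2p}}N\Big)f_0(dv).$$
Then $\delta_N\to0$, and $N^{-1}\le\delta_N\le\|f_0\|_qN^{1-q/p}$ for $p\le q\le2p$.

### 1.2 Previous results

*This model.* The best result I know is [LNP, Theorem 1.8]. If $\Sigma$ is **bounded** and $f_0$ is a density with three moments, then $f^N_\ell(t)\to f_t^{\otimes \ell}$ weak-$*$, locally uniformly in time. No rate is given. For hard spheres, [LNP] obtains only subsequential limits, which solve a hierarchy. Its Conjecture 6.1 asserts uniqueness for that hierarchy. Its Conjecture 6.2 asserts uniqueness for small $\alpha$ and short times.

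*Bounded rates.* Graham and Méléard [GM] and Paul, Pulvirenti and Simonella [PPS] prove total variation bounds of order $\ell^2/N$ for Kac-type models on bounded time intervals. Annihilation can be put in this form by adding a cemetery state, but the constants blow up with $\sup\Sigma$.

*Unbounded rates.* Eibeck and Wagner [EW] and Kolokoltsov [K1] give qualitative weak limit theorems for broad classes of jump systems. I therefore do not claim qualitative weak convergence on bounded intervals as new. For coagulation, [K2, Theorem 2.1] gives an $O(1/N)$ error on bounded intervals, under high moment assumptions, with the equation started from the empirical measure.

For elastic hard spheres ($\alpha=0$), Wasserstein estimates are due to Mischler and Mouhot [MM], Norris [N] and Heydecker [H]. The last obtains the rate $N^{\epsilon-1/3}$ for the empirical measure, uniformly in time. These uniform estimates rely on relaxation to a Maxwellian, which is unavailable when $\alpha>0$.

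*Long times.* Alonso, Bagland and Lods [ABL] find the decay rate of the mass for small $\alpha$ and sufficiently regular data.

### 1.3 New results

**Theorem 1 (total variation chaos).** Let $N,\ell\ge1$.

(a) In case (G), for every $T<\infty$,
$$\sup_{t\le T}\mathcal E^N_\ell(t)\le C\,\ell^2\delta_N,\qquad C=C(C_B,T,\|f_0\|_3).$$

(b) In case (H), with $\beta=36\alpha^{-2}+5$, for all $t\ge0$,
$$\mathcal E^N_\ell(t)\le C\,(1+t)^\beta\,\ell^2\delta_N,\qquad C=C(\alpha,\|f_0\|_2).$$

For hard spheres this gives convergence under finite energy alone, the rate $N^{-1/2}$ under the hypotheses of [LNP], and the rate $N^{-1}$ under four moments. The order $\ell^2/N$ cannot be improved, since already
$$\mathcal E_\ell^N(0)=1-\prod_{j<\ell}(1-j/N)\ge1-e^{-\ell(\ell-1)/2N}.$$

**Theorem 2 (uniformity in time).** Let $\alpha>0$. Then $\sup_{t\ge0}\mathcal E^N_\ell(t)\to0$ as $N\to\infty$, for each $\ell$, in both of the following situations:

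(a) in case (G), if $f_0$ has a density and $\Sigma>0$ almost everywhere;

(b) in case (H), if $f_0$ has no atoms.

(c) In case (H), suppose moreover that every ball of radius $r$ has $f_0$-measure at most $Kr^\gamma$, for some $K,\gamma>0$. This holds if $f_0\in L^s$ for some $s>1$. Put $b=\alpha/(16+\alpha(2+1/\gamma))$. Then
$$n(f_t)\le C(1+t)^{-b},\qquad \sup_{t\ge0}\mathcal E^N_\ell(t)\le C\,(\ell^2\delta_N)^{b/(b+\beta)},$$
with $C=C(\alpha,K,\gamma,\|f_0\|_2)$.

In [LNP] the factor $1/N$ is replaced by $\varepsilon$, with $\varepsilon N\to1$. The correlation functions are then $(\varepsilon N)^\ell f^N_\ell(\varepsilon Nt)$, so the convergence statements carry over.

The hierarchy of [LNP, Definition 5.1] is
$$(\nu_\ell(t),\Phi)=(f_0^{\otimes\ell},\Phi)+\int_0^t(\nu_{\ell+1}(s),\Gamma\Phi)\,ds,\qquad\Phi\in C_0(\mathbb R^{3\ell}),\ \ell\ge1,\tag{1.2}$$
where
$$\Gamma\Phi=\sum_{i=1}^\ell\int B(v_i-v_{\ell+1},\omega)\big[(1-\alpha)\Phi(v_1,\dots,v_i',\dots,v_\ell)-\Phi(v_1,\dots,v_\ell)\big]d\omega .$$
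A solution is a family of symmetric measures satisfying (1.2) for which
$$\sum_{\ell\ge1}2^{-\ell}\int_{\mathbb R^{3\ell}}(1+|V|)\,|\nu_\ell(t)|(dV)\quad\text{is essentially bounded in }t.\tag{1.3}$$
By the product rule, $(f_t^{\otimes\ell})_\ell$ is a solution. Call a solution a *mixture* if for each $t$ there is a probability measure $\pi_t$ on $\mathcal P$ such that $\nu_\ell(t)=\int\mu^{\otimes\ell}\pi_t(d\mu)$ for all $\ell$. Mixtures are nonnegative. They are the analogue, in the presence of mass loss, of the de Finetti class.

**Theorem 3 (the threshold $\alpha=1/2$).** Consider case (H), with any $f_0$ of finite energy.

(a) If $\alpha<1/2$, there are a mixture solution on $[0,\infty)$ and a time $t_1>0$ such that $\nu_1(t)\ne f_t$ for all $t\in(0,t_1]$. Hence Conjecture 6.1 of [LNP] fails for every $\alpha\in(0,1/2)$, and Conjecture 6.2 is false.

(b) If $\alpha\ge1/2$, then $(f_t^{\otimes\ell})_\ell$ is the only mixture solution on any interval $[0,T)$.

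(c) For every $\alpha\in(0,1]$, it is the only mixture solution with $\|\nu_1(\cdot)\|_3\in L^1_{\rm loc}([0,T))$.

I do not claim that $\beta$ or $b$ is optimal. For $\alpha\ge1/2$, I do not settle uniqueness among solutions that are not mixtures.

**Methods.** Comparing the particle generator with the differentiated nonlinear flow is the method of Grünbaum [G], Kolokoltsov [K2] and Mischler–Mouhot [MM]. The treatment of the random initial data is in the spirit of [CST]. The weighted estimates of Section 2 are of classical type; see [MW]. Injecting particles from infinite velocity is Wennberg's idea [W]. The main new ingredients are a time-dependent weight (Lemma 7), a non-concentration estimate (Lemma 9), and an almost conserved moment of order $2-4\alpha$ (Lemma 10).

## 2. The flow and its derivatives

Put $X=\max(\langle v\rangle,\langle v_*\rangle)$ and $Y=\min(\langle v\rangle,\langle v_*\rangle)$. Then $\Sigma(v-v_*)\le CX$ and $\langle v'\rangle^2+\langle v_*'\rangle^2=X^2+Y^2$. So for $q\ge2$,
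$$\Delta_q:=\big(\langle v'\rangle^q+\langle v'_*\rangle^q-\langle v\rangle^q-\langle v_*\rangle^q\big)_+\le(X^2+Y^2)^{q/2}-X^q\le C_qX^{q-2}Y^2,\tag{2.1}$$
and $\Delta_2=0$. These facts give
$$\|Q(g,h)\|_q\le C_q\big(\|g\|_{q+1}\|h\|+\|g\|\,\|h\|_{q+1}\big)\qquad(q\ge0),\tag{2.2}$$
$$(Q(g,g),\langle v\rangle^q)\le C_q\|g\|_2\|g\|_q\qquad(g\ge0,\ q\ge2).\tag{2.3}$$
By (2.2), regular solutions may be tested against functions of quadratic growth. Their mass and energy are nonincreasing.

Suppose that $\partial_th=2Q(g,h)+F$ with $g\ge0$, and let $w_t(v)\ge0$ be a weight. Whenever the terms involved are integrable,
$$\frac d{dt}(|h|,w)\le(|h|,\partial_tw)+\iint\big[Aw+2\Sigma(v-v_*)w(v_*)\big]\,|h|(dv)\,g(dv_*)+(|F|,w).\tag{2.4}$$
To see this, test the equation against $\varphi=w\operatorname{sign}h$. The term $-\varphi(v)h(dv)$ equals $-w(v)|h|(dv)$. Bound the other terms by their absolute values.

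This computation is legitimate for measures. Our curves are continuous in total variation, so they are dominated by one finite measure $m$. All collision terms are then dominated by the sum of $m$ and the images of $m\otimes m\otimes d\omega$ under $v'$ and $v'_*$. We can therefore work with densities and use the scalar chain rule.

Take $w=\langle v\rangle^q$ with an integer $q\ge2$. By (2.1), and by $\Delta_2=0$ when $q=2$, the bracket in (2.4) is at most $C_q\langle v\rangle^{q-1}\langle v_*\rangle^{q+1}$. Hence
$$\frac d{dt}\|h\|_q\le C_q\|g\|_{q+1}\|h\|_{q-1}+\|F\|_q.\tag{2.5}$$
The difference of two regular solutions satisfies (2.5) with $q=2$, $F=0$ and $g$ their average. By Gronwall's lemma, **regular solutions are unique**.

**Lemma 4.** Every $\mu\in\mathcal P_\infty$ has a regular solution $S_t\mu$, and
$$\|S_t\mu\|_q\le e^{C_q\|\mu\|_2t}\|\mu\|_q\qquad(q\ge2).\tag{2.6}$$
If also $\mu+\eta\in\mathcal P_\infty$, then $f^\theta_t=S_t(\mu+\theta\eta)$ is $C^2$ in $\theta\in[0,1]$ for every norm $\|\cdot\|_q$. Its derivatives $h^\theta=\partial_\theta f^\theta$ and $k^\theta=\partial_\theta^2f^\theta$ solve
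$$\partial_th=2Q(f,h),\quad h_0=\eta;\qquad\partial_tk=2Q(f,k)+2Q(h,h),\quad k_0=0.\tag{2.7}$$
With $f_t=S_t\mu$, the first equation defines $DS_t(\mu)\eta:=h_t$ for every signed $\eta$ with all moments. Moreover,
$$DS_t(\mu)\eta=\int DS_t(\mu)\delta_v\;\eta(dv),\qquad DS_t(\mu)Q(\mu,\mu)=\partial_tS_t\mu.\tag{2.8}$$

*Proof.* Let $Q_K$ be the operator with kernel $B\mathbf 1_{|z|\le K}$. It is a bounded bilinear map for each $\|\cdot\|_q$, so it generates a smooth local flow. The flow preserves positivity, because for large $c$ we have $Q_K(f,f)+cf\ge0$ for all $f\ge0$ of mass at most 2. Mass and energy do not increase, and (2.3) gives (2.6). So the flow is global on $\mathcal P_\infty$.

By (2.5) and (2.2), the corresponding $f^K,h^K,k^K$ are bounded in every $\|\cdot\|_q$, uniformly in $K$, $\theta$ and $t\le T$. Also,
$$\|(Q-Q_K)(g,h)\|_q\le C_qK^{-1}\|g\|_{q+2}\|h\|_{q+2}.$$
For $K'>K$, apply (2.5) successively to $f^K-f^{K'}$, $h^K-h^{K'}$ and $k^K-k^{K'}$. Each difference is $O(1/K)$ in every $\|\cdot\|_q$, uniformly in $\theta$ and $t\le T$. This proves existence, the $C^2$ property and (2.7). The argument for $h$ applies to any $\eta$ with all moments.

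The first identity in (2.8) holds for the Picard iterates of the truncated equations. It passes to the limit by dominated convergence, since (2.5) bounds the solution started from $\delta_v$ by $C\langle v\rangle^2$. Measurability in $(t,\mu,v)$ follows from the same approximation. Finally, $\partial_tS_t\mu$ solves the linear equation with datum $Q(\mu,\mu)$, and (2.5) gives uniqueness for that equation. ∎

We measure the second-order effect of a perturbation by
$$\mathcal R_t(\mu,\eta)=\sup_{s\le t}\int_0^1(1-\theta)\big(\|h^\theta_s\|^2+\|k^\theta_s\|\big)\,d\theta .$$

**Lemma 5.** Let $\mu,\mu+\eta\in\mathcal P_\infty$ satisfy $\|\mu\|_3,\|\mu+\eta\|_3\le M$, and let $t\le T$. Then, with $C=C(C_B,M,T)$,
$$\|h^\theta_t\|_2\le C\|\eta\|_2,\qquad\mathcal R_t(\mu,\eta)\le C\Big(\|\eta\|_2\|\eta\|_3+(\|\mu\|_4+\|\eta\|_4)\|\eta\|_2^2\Big).$$

*Proof.* By (2.6), $\|f_t^\theta\|_3\le C$ and $\|f_t^\theta\|_4\le C(\|\mu\|_4+\|\eta\|_4)$. Inequality (2.5) with $q=2$ gives the first bound. With $q=3$ it then gives
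$$\|h_t\|_3\le\|\eta\|_3+C(\|\mu\|_4+\|\eta\|_4)\|\eta\|_2.$$
Finally, (2.5) and (2.2) give $\|k_t\|_2\le C\int_0^t\|h_s\|_3\|h_s\|\,ds$. ∎

## 3. Hard spheres: polynomial stability

Consider case (H). Every nonzero weak solution satisfies
$$n'=-\alpha\iint|v-v_*|\,f(dv)f(dv_*)\ge-2\alpha nm_1,\tag{3.1}$$
so its mass stays positive. For a nonzero regular solution, define
$$u=\frac1n\int v\,df,\quad e=\int|v-u|^2df,\quad e_3=\int|v-u|^3df,\quad y=\sqrt{ne},\quad z(v)=n|v-u|.$$
Choose $\lambda_0\ge1$ with $\lambda_0^2\ge m_2(0)$, and put $\lambda(t)=(\lambda_0^{-1}+\alpha t/2)^{-1}$. Then $\lambda'=-\alpha\lambda^2/2$. The decay of $y$ in the next lemma is also observed in [ABL].

**Lemma 6.** We have
$$(y^2)'\le-\alpha n^2e_3,\qquad y\le\lambda\le\frac2{\alpha t},\qquad\partial_tz^2\le4\alpha y^2z,\qquad n(t)\ge n(0)\Big(\frac{\lambda(t)}{\lambda_0}\Big)^4.$$

*Proof.* Let $L(v)=\int|v-v_*|f(dv_*)$. By Cauchy–Schwarz, $\int|v-u|\,df\le y$. Together with Jensen's inequality this gives $z\le L\le z+y$. Testing (1.1) against collision invariants gives
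$$n'=-\alpha\int L\,df,\qquad nu'=-\alpha\int(v-u)L\,df,\qquad e'=-\alpha\int|v-u|^2L\,df.$$
Therefore $-2\alpha ny\le n'\le0$, $\;n|u'|\le2\alpha y^2$ and $e'\le-\alpha ne_3$.

By Hölder's inequality, $(y^2)'\le-\alpha n^2e_3\le-\alpha y^3$. Since $y(0)\le\lambda_0$ and $(\lambda^2)'=-\alpha\lambda^3$, we get $y\le\lambda$. Next, $\partial_tz^2\le2zn|u'|\le4\alpha y^2z$. The last claim follows from $n'/n\ge-2\alpha\lambda=4\lambda'/\lambda$. ∎

**Lemma 7.** Let $\mu,\mu+\eta\in\mathcal P_\infty$ satisfy $\|\mu\|_2,\|\mu+\eta\|_2\le M$. Then, with $C=C(\alpha,M)$,
$$\|h^\theta_t\|\le C(1+t)^{18/\alpha^2}\|\eta\|_2 .$$
If moreover $\mu\neq0$ and $n(\mu+\eta)\le n(\mu)$, then
$$\mathcal R_t(\mu,\eta)\le\frac{C(1+t)^{\beta-1}}{n(\mu)}\,\big(|\eta|,\,1+n(\mu)^2|v|^2\big)^2.$$

*Proof.* Apply the notation above to $f=f^\theta$, with $\lambda_0=\max(1,\sqrt M)$. We may assume $f\ne0$, since $f^\theta=0$ is possible only at an endpoint unless $\mu=\eta=0$. Define
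$$w_t(v)=a+\frac{z(v)^2}{\lambda^2},\qquad a=1+\frac{2y^2}{\alpha\lambda^2}\in[1,3/\alpha].$$
This weight is a collision invariant, so $Aw=-\alpha|v-v_*|(w(v)+w(v_*))$. Hence $\int Aw\,f(dv_*)\le-\alpha zw$.

Lemma 6 gives
$$\partial_tw\le\lambda w+4z-\frac{2n^2e_3}{\lambda^2}.$$
Using $|v-v_*|\le|v-u|+|v_*-u|$ and $y\le\lambda$, we also have
$$2\int|v-v_*|w(v_*)f(dv_*)\le2a(z+y)+2z+\frac{2n^2e_3}{\lambda^2}.$$
The third moments cancel when we add these inequalities. Since $2z\le\lambda w$ and $ay\le\lambda w$, the sum is at most $(6+3/\alpha)\lambda w\le9\lambda w/\alpha$. Thus, for any solution of $\partial_th=2Q(f,h)+F$, inequality (2.4) becomes
$$\frac d{dt}(|h|,w)+\alpha(|h|,zw)\le\frac{9\lambda}\alpha(|h|,w)+(|F|,w).\tag{3.2}$$

Put $P(t)=\exp(\frac9\alpha\int_0^t\lambda)=(\lambda_0/\lambda(t))^{18/\alpha^2}$ and $H=(|\eta|,w_0)$. For the first derivative, (3.2) gives
$$\frac{(|h_t|,w_t)}{P(t)}+\alpha\int_0^t\frac{(|h_s|,z_sw_s)}{P(s)}\,ds\le H.\tag{3.3}$$
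Since $|v-v_*|\le(z(v)+z(v_*))/n$ and $w\ge1$,
$$(|2Q(h,h)|,w)\le4\iint|v-v_*|\,w(v)\,|h|(dv)|h|(dv_*)\le\frac8n(|h|,w)(|h|,zw).$$
Apply (3.2) to $k$, and use both terms of (3.3) and the monotonicity of $n$. We obtain
$$\|h_t\|\le P(t)H,\qquad\|k_t\|\le\frac{8P(t)^2H^2}{\alpha\,n(t)}\le\frac{C(1+t)^{36/\alpha^2+4}H^2}{n(0)}.$$

At time zero, $z\le n(0)|v|+\lambda_0$, so $w_0\le(5/\alpha)(1+n(0)^2|v|^2)$. This proves the first claim. Under the additional hypothesis, $(1-\theta)n(\mu)\le n(0)\le n(\mu)$. The factor $1-\theta$ cancels the one in the definition of $\mathcal R_t$, and the second claim follows. ∎

**Proposition 8.** In both cases (G) and (H), every $\mu\in\mathcal P_p$ has a unique regular solution $S_t\mu$. It has a density if $\mu$ does. If $\|\mu\|_p,\|\tilde\mu\|_p\le M$, then
$$\|S_t\mu-S_t\tilde\mu\|\le\Lambda\|\mu-\tilde\mu\|_2.\tag{3.4}$$
Here $\Lambda=C(C_B,M,T)$ for $t\le T$ in case (G), and $\Lambda=C(\alpha,M)(1+t)^{18/\alpha^2}$ in case (H).

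*Proof.* On $\mathcal P_\infty$, (3.4) follows by integrating the bounds on $h^\theta$ over $\theta$. Hence $S_t(\mathbf 1_{|v|\le j}\mu)$ is Cauchy in total variation as $j\to\infty$, locally uniformly in $t$. The energies are bounded, so it is also Cauchy for $\|\cdot\|_1$. By (2.2) the limit is a weak solution, and (3.4) passes to the limit.

In case (G), regularity follows from (2.6). In case (H), the approximations satisfy
$$m_2(t)+\alpha\int_0^t\!\iint|v-v_*|\,|v|^2\,f_s(dv)f_s(dv_*)\,ds\le m_2(0).\tag{3.5}$$
The double integral is at least $nm_3-m_1m_2$, and (3.1) bounds $n$ from below. So $\int_0^Tm_3\,dt$ is bounded uniformly for large $j$, and Fatou's lemma gives regularity.

Finally, for fixed $\omega$ the collision map preserves Lebesgue measure. So $Q_K$ maps $L^1\times L^1$ into $L^1$. All our limits are in total variation, so densities are preserved. ∎

## 4. Proof of Theorem 1

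Fix $t$, with $t\le T$ in case (G). Constants $C$ have the dependence stated in the theorem. Put $D=1$ in case (G) and $D=(1+t)^\beta$ in case (H).

**Step 1: reductions.** The measure $\mathbb E\mu_t^{\otimes\ell}-f^N_\ell(t)$ comes from tuples with a repeated index. Its norm is at most $\ell(\ell-1)/2N$.

Replace by $0$ each initial velocity with $\langle v\rangle^p>N$, and call the new initial law $\hat f_0$. The two particle systems can be coupled to coincide outside an event of probability at most $Nf_0(\langle v\rangle^p>N)\le\delta_N$. Moreover,
$$\|f_0-\hat f_0\|_2\le2\delta_N,\qquad\|\hat f_0\|_p\le\|f_0\|_p,\qquad\|\hat f_0\|_{2p}\le N\delta_N .$$
By (3.4), the replacement changes $f_t^{\otimes\ell}$ by at most $CD\ell\delta_N$.

We may therefore assume that $f_0$ is supported in $\{\langle v\rangle^p\le N\}$. It suffices to prove
$$\|\mathbb E\mu_t^{\otimes\ell}-f_t^{\otimes\ell}\|\le CD\,\ell^2\|f_0\|_{2p}/N.\tag{4.1}$$

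Fix a measurable $\Phi$ with $|\Phi|\le1$, and set $U_s(\mu)=((S_{t-s}\mu)^{\otimes\ell},\Phi)$ for $s\le t$. Then $|U_s|\le1$, and we must bound $\mathbb EU_t(\mu_t)-U_0(f_0)$. The second $\theta$-derivative of $(f^\theta)^{\otimes\ell}$ has norm at most $\ell(\ell-1)\|h^\theta\|^2+\ell\|k^\theta\|$. Taylor's formula and (2.8) therefore give
$$|U_s(\mu+\eta)-U_s(\mu)-DU_s(\mu)\eta|\le\ell^2\mathcal R_t(\mu,\eta),\tag{4.2}$$
$$\partial_sU_s(\mu)+DU_s(\mu)Q(\mu,\mu)=0.\tag{4.3}$$
Here $DU_s(\mu)$ is the linear functional obtained from $DS_{t-s}(\mu)$ by the product rule. By (2.8), it commutes with averages over $\eta$.

**Step 2: the initial sample.** Let $V_1,\dots,V_N$ be the initial velocities, and set
$$\eta_j=\frac{\delta_{V_j}-f_0}N,\qquad\xi_j=f_0+\sum_{i\le j}\eta_i .$$
Each $\xi_j$ is a probability measure, with $\xi_0=f_0$ and $\xi_N=\mu_0$.

Put $M_0=\|f_0\|_p+1$. Let $J$ be the first $j$ with $\|\xi_j\|_p>M_0$, and let $J=\infty$ if there is none. Kolmogorov's maximal inequality gives
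$$\mathbb P(J\le N)\le\|f_0\|_{2p}/N.\tag{4.4}$$
By the support assumption, $\|\eta_j\|_p\le2$. So $\|\xi_j\|_p\le M_0+2$ for $j\le J\wedge N$.

The increment $\eta_j$ is centred and independent of $V_1,\dots,V_{j-1}$. The linear terms in (4.2) therefore have mean zero, and
$$|\mathbb EU_0(\xi_{J\wedge N})-U_0(f_0)|\le\ell^2\sum_{j=1}^N\mathbb E\big[\mathbf 1_{j\le J}\,\mathcal R_t(\xi_{j-1},\eta_j)\big].$$

Each summand is at most $CD\|f_0\|_{2p}/N^2$. In case (H) this follows from Lemma 7 and $\mathbb E\|\eta_j\|_2^2\le4\|f_0\|_4/N^2$. In case (G) it follows from Lemma 5 and the two bounds
$$\mathbb E\big[\|\eta_j\|_2\|\eta_j\|_3+\|\eta_j\|_4\|\eta_j\|_2^2\big]\le3\,\mathbb E\big[\|\eta_j\|_2\|\eta_j\|_4\big]\le\frac{C\|f_0\|_6}{N^2},$$
$$\mathbb E\big[\|\xi_{j-1}\|_4\|\eta_j\|_2^2\big]\le\frac{4\|f_0\|_4^2}{N^2}\le\frac{4\|f_0\|_2\|f_0\|_6}{N^2}.$$
Together with (4.4), this gives
$$|\mathbb EU_0(\mu_0)-U_0(f_0)|\le CD\,\ell^2\|f_0\|_{2p}/N.\tag{4.5}$$

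**Step 3: the dynamics.** Condition on an initial state with $\|\mu_0\|_p\le M_0$. The energy never increases, so velocities and jump rates are bounded, and Dynkin's formula applies.

For a function $G$ of the jump $\eta$, let $\mathcal J_\mu[G]$ be its integral against the jump rates out of the state $\mu$. Since $B(0,\cdot)=0$, we have exactly $\mathcal J_\mu[\eta]=Q(\mu,\mu)$. If $G(\eta)\le\psi(v,v_*)$ for the jumps caused by the pair $v,v_*$, with $\psi$ symmetric, then
$$\mathcal J_\mu[G]\le\frac N2\iint\Sigma(v-v_*)\,\psi(v,v_*)\,\mu(dv)\mu(dv_*).\tag{4.6}$$
For any stopping time $\tau$, Dynkin's formula, (4.2) and (4.3) give
$$|\mathbb EU_t(\mu_t)-U_0(\mu_0)|\le2\,\mathbb P(\tau\le t)+\ell^2\,\mathbb E\int_0^{t\wedge\tau}\mathcal J_{\mu_s}[\mathcal R_t(\mu_s,\cdot)]\,ds.\tag{4.7}$$
We show that, for a suitable $\tau$, the right side is at most $CD\ell^2\|\mu_0\|_{2p}/N$.

*Case (H).* Take $\tau=\infty$. Write $n$ and $m_q$ for the moments of the current state $\mu\neq0$. Every jump satisfies
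$$(|\eta|,1+n^2|\cdot|^2)\le\frac2N\big(2+n^2|v|^2+n^2|v_*|^2\big).$$
By Lemma 7 and (4.6),
$$\mathcal J_\mu[\mathcal R_t(\mu,\cdot)]\le\frac{C(1+t)^{\beta-1}}N\,(m_1+Z),\qquad Z:=n^4m_5 .$$

To control $Z$, note that
$$A(|\cdot|^4)\le|v-v_*|\big(2|v|^2|v_*|^2-\alpha|v|^4-\alpha|v_*|^4\big).$$
Since $n$ never increases, the generator applied to $n^3m_4$ is at most
$$n^3(Q(\mu,\mu),|v|^4)\le n^3(2m_2m_3+\alpha m_1m_4)-\alpha Z\le C(Z^{1/3}+Z^{2/3})-\alpha Z\le C-\frac\alpha2Z.$$
Here we used $n\le1$, $\;m_1,m_2\le M_0$, $\;m_3\le m_2^{2/3}m_5^{1/3}$ and $m_4\le m_2^{1/3}m_5^{2/3}$. Hence $\mathbb E\int_0^tZ\,ds\le C(t+m_4(\mu_0))$, which gives the required bound.

*Case (G).* Let $W_s$ be the sum of the upward jumps of $\|\mu_\cdot\|_3$ up to time $s$. Each such jump is at most $\Delta_3/N$. By (2.1),
$$\Sigma\Delta_3\le CX^2Y^2,\qquad \Sigma\Delta_3^2\le CX^5Y^2.$$
By (4.6), the compensator of $W_s$ is at most $C_1s$, with $C_1=C_1(C_B,M_0)$. The compensated martingale has second moment at most $CN^{-1}\int_0^s\mathbb E\|\mu_{s'}\|_5\,ds'$. Also, (2.3) and Gronwall's lemma give $\mathbb E\|\mu_s\|_6\le C\|\mu_0\|_6$ for $s\le T$.

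Let $\tau$ be the first time at which $\|\mu_s\|_3>M_0+C_1T+1$. On $\{\tau\le t\}$ the martingale exceeds 1. Doob's inequality therefore gives $\mathbb P(\tau\le t)\le C\|\mu_0\|_6/N$.

Every jump satisfies $\|\eta\|_q\le C_qX^q/N\le C_q\|\mu\|_q$. So before $\tau$, Lemma 5 applies with a fixed $M$, and (4.6) gives
$$\mathcal J_\mu[\mathcal R_t(\mu,\cdot)]\le\frac CN\big(\|\mu\|_6+\|\mu\|_4\|\mu\|_5\big)\le\frac CN\|\mu\|_6 .$$
The last step uses $\|\mu\|_4\|\mu\|_5\le\|\mu\|_3\|\mu\|_6$. This gives the required bound.

**Step 4: conclusion.** Average (4.7) over the initial states with $\|\mu_0\|_p\le M_0$, using $\mathbb E\|\mu_0\|_{2p}=\|f_0\|_{2p}$. By (4.4), the other initial states contribute at most $2\|f_0\|_{2p}/N$. Add (4.5) and take the supremum over $\Phi$. This proves (4.1). ∎

## 5. Proof of Theorem 2

Write $n(t)=n(f_t)$. For $t\ge T$ we have $\|f^N_\ell(t)\|\le\mathbb E\,n(\mu_T)=\|f_1^N(T)\|$ and $\|f_t^{\otimes\ell}\|\le n(T)$. Therefore
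$$\sup_{t\ge T}\mathcal E^N_\ell(t)\le2n(T)+\mathcal E^N_1(T).\tag{5.1}$$
By Theorem 1, parts (a) and (b) follow once we show that $n(t)\to0$.

**Proof of (a).** We have $\|Q(f,f)\|\le2\iint\Sigma\,df\,df=-2n'/\alpha$, which is integrable on $[0,\infty)$. So $f_t$ converges in $L^1$ to some $f_\infty$, and $\iint\min(\Sigma,1)\,df_\infty df_\infty=0$. Since $\Sigma>0$ almost everywhere, $f_\infty=0$.

For hard spheres we use the standard representation
$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\tag{5.2}$$
where $\sigma$ is uniform on $\mathbb S^2$ under the probability measure $B\,d\omega/\Sigma$. Let $\chi(r)$ be the supremum of the $f_0$-measures of closed balls of radius $r$.

**Lemma 9.** In case (H), suppose that $r>0$ and $\chi(2r)\le n(T)/4$. Then
$$n(T)\le\big(1+16\,r\,T\,n(T)^2\big)^{-\alpha/16}.$$

*Proof.* Let $E$ be a closed ball of radius $R$. The part of any sphere lying in $E$ has area at most $4\pi R^2$, because it lies on the boundary of a convex subset of $E$. By (5.2),
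$$|v-v_*|\,\mathbb P(v'\in E)\le|v-v_*|\min\Big(1,\frac{4R^2}{|v-v_*|^2}\Big)\le2R,$$
and the same holds for $v_*'$. Dropping the loss term in (1.1) gives
$$f_t(E)\le\chi(R)+2R\,I(t),\qquad I(t)=\int_0^tn(s)^2ds .$$

Let $\rho(t)=n^{-2}\iint|v-v_*|\,df_t\,df_t$, so that $n'=-\alpha n^2\rho$. There is a point $x$ with $\int|v-x|\,df_t\le n\rho$. By Markov's inequality, the closed ball with centre $x$ and radius $2\rho$ has mass at least $n/2$. Hence
$$n/2\le\chi(2\rho)+4\rho I.$$

Let $t\le T$. Either $\rho\ge r$, or $\chi(2\rho)\le n/4$ and then $16\rho I\ge n$. In both cases $\rho\ge n/(16I+1/r)$. Thus
$$-\frac{n'}n\ge\frac{\alpha I'}{16I+1/r}.$$
Integrate over $[0,T]$ and use $I(T)\ge Tn(T)^2$. ∎

**Proof of (b).** Since $f_0$ has no atoms, $\chi(r)\to0$ as $r\to0$. If $\inf_t n(t)>0$, a single $r$ is admissible in Lemma 9 for all $T$. Letting $T\to\infty$ gives a contradiction.

**Proof of (c).** Take $r=\frac12(n(T)/4K)^{1/\gamma}$ in Lemma 9. Then
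$$n(T)\le\big(c\,T\,n(T)^{2+1/\gamma}\big)^{-\alpha/16},$$
so $n(T)\le C(1+T)^{-b}$. By (5.1) and Theorem 1(b),
$$\sup_{t\ge0}\mathcal E^N_\ell(t)\le C(1+T)^{-b}+C(1+T)^\beta\ell^2\delta_N .$$
If $\ell^2\delta_N\le1$, choose $1+T=(\ell^2\delta_N)^{-1/(b+\beta)}$. Otherwise use $\mathcal E_\ell^N\le2$. ∎

## 6. Proof of Theorem 3

The threshold has a simple interpretation. A very fast particle that hits a slow one produces on average $2(1-\alpha)$ fast particles. This cascade is supercritical exactly when $\alpha<1/2$.

In this section $\mathcal P$ carries the vague topology, which makes it compact and metrizable. The maps $\mu\mapsto(\mu^{\otimes\ell},\Phi)$, for $\Phi\in C_0(\mathbb R^{3\ell})$, are continuous.

### 6.1 Non-uniqueness for $\alpha<1/2$

Put $r=1-2\alpha\in(0,1)$, so that $2(1-\alpha)=1+r$.

**Lemma 10.** Every regular solution satisfies $-2m_1m_{2r}\le m_{2r}'\le0$.

*Proof.* Let $x=|v|^2$ and $x_*=|v_*|^2$. By symmetry, assume $x\ge x_*$. By (5.2), both $|v'|^2$ and $|v_*'|^2$ are uniformly distributed on the interval with centre $(x+x_*)/2$ and length $|v-v_*|\,|v+v_*|$. This length lies between $x-x_*$ and $x+x_*$.

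The average of the concave function $s\mapsto s^r$ over an interval with fixed centre decreases with the length. Comparing with the intervals $[0,x+x_*]$ and $[x_*,x]$ gives
$$(x+x_*)^r\le(1+r)\,\mathbb E|v'|^{2r}\le\frac{x^{1+r}-x_*^{1+r}}{x-x_*}\le x^r+x_*^r.$$
The last inequality is equivalent to $x^rx_*\le xx_*^r$, which holds because $r<1$. The case $x=x_*$ follows by continuity.

Since $A(|\cdot|^{2r})=|v-v_*|\big[(1+r)\mathbb E|v'|^{2r}-x^r-x_*^r\big]$, we obtain
$$0\ge A(|\cdot|^{2r})\ge-|v-v_*|\,x_*^r\ge-2\big(|v||v_*|^{2r}+|v_*||v|^{2r}\big).$$
Integrate against $\frac12f\otimes f$. ∎

Fix $q$ with $\max(1,2r)<q<1+r$, and put $\kappa=(q-2r)/(1-r)\in(0,1)$.

**Lemma 11.** Let $g$ be a regular solution with $n(g_0)\ge n_*>0$ and $m_{2r}(g_0)\le K$. Then
$$\|g_t\|_q\le C(1+t^{-\kappa})\qquad\text{for all }t>0,$$
where $C=C(\alpha,q,n_*,K)$ does not depend on the initial energy.

*Proof.* By Lemma 10, $m_{2r}\le K$ at all times. As long as $n\ge n_*/2$, Lemma 6 gives $e=y^2/n\le Ct^{-2}$. Also,
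$$n|u|^{2r}\le2\int\big(|v|^{2r}+|v-u|^{2r}\big)dg\le2K+2e^r.$$
So $m_2=e+n|u|^2\le C(1+t^{-2})$. By Hölder's inequality,
$$m_q\le m_{2r}^{1-\kappa/2}m_2^{\kappa/2}\le C(1+t^{-\kappa}).$$

Since $m_1\le1+m_q$ and $\kappa<1$, inequality (3.1) gives $n(t)\ge n_*\exp(-C(t+t^{1-\kappa}))$ on the same time interval. Hence $n\ge n_*/2$ at least up to a time $t_0>0$ that depends only on $\alpha,q,n_*,K$. For $t\ge t_0$, use $m_2(t)\le m_2(t_0)\le C$. ∎

**Construction.** Fix a unit vector $\mathbf e$. For $R\ge1$ and $s\in[0,1]$, define
$$g^{R,s}_t=\begin{cases}f_t,&t\le s,\\ S_{t-s}\big((1-R^{-2r})f_s+R^{-2r}\delta_{R\mathbf e}\big),&t>s,\end{cases}\qquad\nu^R_\ell(t)=\int_0^1(g_t^{R,s})^{\otimes\ell}\,ds .$$
Measurability in $s$ follows from (3.4).

The datum used at time $s$ belongs to $\mathcal P_2$ and has mass at least $n(f_1)>0$. Its moment $m_{2r}$ is at most $m_{2r}(f_0)+1$. So Lemma 11 gives
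$$\|g^{R,s}_t\|_q\le C\big(1+(t-s)^{-\kappa}\big)\qquad(t>s),\tag{6.1}$$
uniformly in $R$ and $s$. Since $\kappa<1$, averaging over $s$ removes the singularity:
$$\sup_{R,\,\ell,\,t}\int\langle v_1\rangle^q\,d\nu^R_\ell(t)\le C.\tag{6.2}$$

The family $((g_t^{R,s})^{\otimes\ell})_\ell$ solves the hierarchy except for a jump at $t=s$, whose norm is at most $2\ell R^{-2r}$. Hence $\nu^R$ satisfies (1.2) up to an error of at most $2\ell R^{-2r}\|\Phi\|_\infty$. By (2.2) and (6.2), we also have
$$\|\nu^R_\ell(t)-\nu^R_\ell(t')\|\le C\ell\,|t-t'|.\tag{6.3}$$

**Passage to the limit.** By (6.2), (6.3), the Arzelà–Ascoli theorem and a diagonal argument, there is a sequence $R\to\infty$ along which $\nu^R_\ell(t)\to\nu_\ell(t)$ weakly, for all $\ell$ and $t$. By (6.2), the convergence extends to continuous test functions that grow at most like a power smaller than $q$.

The function $\Gamma\Phi$ is continuous and grows at most linearly. By dominated convergence in time, $\nu$ satisfies (1.2). The bounds (6.2) and (6.3) pass to the limit. So (1.3) holds on $[0,\infty)$, and $\nu$ is even continuous in time for the norm in (1.3).

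For fixed $t$, let $\pi_t$ be a limit point, along our sequence, of the laws of $g_t^{R,s}$ with $s$ uniform on $[0,1]$. It exists because $\mathcal P$ is compact. Then $\nu_\ell(t)=\int\mu^{\otimes\ell}\pi_t(d\mu)$ for all $\ell$, so $\nu$ is a mixture.

**The limit differs from $f$.** By Lemma 10 and (6.1), for $s<t\le1$,
$$m_{2r}(g_t^{R,s})\ge e^{-Ct^{1-\kappa}}\big((1-R^{-2r})\,m_{2r}(f_s)+1\big).$$
Moreover $m_{2r}(f_t)\le m_{2r}(f_s)\le m_{2r}(f_0)$. So there is $t_1\in(0,1]$ such that the right side is at least $m_{2r}(f_t)+\frac12$ whenever $s<t\le t_1$ and $R$ is large. Integrate over $s$ and let $R\to\infty$, using $2r<q$. This gives
$$m_{2r}(\nu_1(t))\ge m_{2r}(f_t)+t/2\qquad(0<t\le t_1),$$
and proves (a). ∎

### 6.2 Uniqueness

**Lemma 12.** If $\alpha\ge1/2$, every weak solution $g$ with $g_0=f_0$ equals $f$.

*Proof.* Let $\varphi_K=\min(|v|^2,K)$. By conservation of energy in a collision, each of $\varphi_K(v')$ and $\varphi_K(v_*')$ is at most $\varphi_K(v)+\varphi_K(v_*)$. Since $2(1-\alpha)\le1$, it follows that $A\varphi_K\le0$.

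As $K\to\infty$, $A\varphi_K\to-\alpha|v-v_*|(|v|^2+|v_*|^2)$ pointwise. Testing the equation against $\varphi_K$ and applying Fatou's lemma shows that $g$ satisfies (3.5). As in Proposition 8, (3.5) and (3.1) imply that $g$ is regular. Hence $g=f$. ∎

We use the following superposition principle.

**Theorem (Ambrosio–Trevisan [AT, Theorem 7.1]).** Let $(\pi_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on $\mathbb R^{\mathbb N}$. Let $c=(c_j)$ be a Borel vector field with $\int_0^T\!\int|c_j|\,d\pi_t\,dt<\infty$ for each $j$. Suppose that
$$\frac d{dt}\int F\,d\pi_t=\int\sum_jc_j\,\partial_jF\,d\pi_t\tag{6.4}$$
in the sense of distributions, for every $F$ that depends on finitely many coordinates and is bounded with bounded continuous gradient. Then there is a probability measure on $C([0,T];\mathbb R^{\mathbb N})$ with time marginals $\pi_t$, concentrated on coordinatewise absolutely continuous solutions of $\dot x=c(x)$.

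**Proof of (b) and (c).** Let $\nu$ be a mixture solution, and restrict it to a compact time interval $[0,T']$. Choose $(\varphi_j)$ dense in $C_0(\mathbb R^3)$. The coordinates $x_j=(\mu,\varphi_j)$ identify $\mathcal P$ with a compact subset of $\mathbb R^{\mathbb N}$.

Set $c_j(\mu)=(Q(\mu,\mu),\varphi_j)$ on $\mathcal P_1$, and $c_j=0$ elsewhere. By (2.2),
$$\int|c_j|\,d\pi_t\le C\|\varphi_j\|_\infty\|\nu_1(t)\|_1,$$
which is integrable in time by (1.3).

Taking $\Phi=\varphi_{j_1}\otimes\dots\otimes\varphi_{j_\ell}$ in (1.2) gives the integrated form of (6.4) for all monomials $F$. By the Stone–Weierstrass theorem, $\pi_t$ is weakly continuous and $\pi_0=\delta_{f_0}$. Polynomials are $C^1$-dense on cubes, so (6.4) holds for all the required $F$.

The superposition principle now gives a random continuous curve $(g_t)$ such that $g_t$ has law $\pi_t$. Almost surely, this curve starts at $f_0$, stays in the closed set $\mathcal P$, and satisfies $\int_0^{T'}\|g_t\|_1dt<\infty$. It solves (1.1) when tested against every $\varphi_j$, so it is a weak solution.

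In case (b), Lemma 12 gives $g=f$ almost surely. In case (c),
$$\mathbb E\int_0^{T'}\|g_t\|_3\,dt=\int_0^{T'}\|\nu_1(t)\|_3\,dt<\infty,$$
so $g$ is almost surely regular, and again $g=f$. In both cases $\pi_t=\delta_{f_t}$, that is, $\nu_\ell(t)=f_t^{\otimes\ell}$. ∎

**Remark.** Applying the same representation to the solution in (a) produces a weak solution of (1.1) on $[0,1]$ that differs from $f$. Together with Lemma 12, this shows that $\alpha=1/2$ is also the exact threshold for uniqueness of weak solutions of the nonlinear hard-sphere equation.

## References

[ABL] R. Alonso, V. Bagland, B. Lods, *Convergence to self-similarity for ballistic annihilation dynamics*, arXiv:1804.06192.

[AT] L. Ambrosio, D. Trevisan, *Well-posedness of Lagrangian flows and continuity equations in metric measure spaces*, Anal. PDE 7 (2014).

[BL] V. Bagland, B. Lods, *Existence of self-similar profile for a kinetic annihilation model*, arXiv:1209.3379.

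[CST] J.-F. Chassagneux, Ł. Szpruch, A. Tse, *Weak quantitative propagation of chaos via differential calculus on the space of measures*, Ann. Appl. Probab. 32 (2022).

[EW] A. Eibeck, W. Wagner, *Stochastic interacting particle systems and nonlinear kinetic equations*, Ann. Appl. Probab. 13 (2003).

[G] F. A. Grünbaum, *Propagation of chaos for the Boltzmann equation*, Arch. Rational Mech. Anal. 42 (1971).

[GM] C. Graham, S. Méléard, *Stochastic particle approximations for generalized Boltzmann models and convergence estimates*, Ann. Probab. 25 (1997).

[H] D. Heydecker, *Pathwise convergence of the hard spheres Kac process*, Ann. Appl. Probab. 29 (2019); arXiv:1801.05791.

[K1] V. Kolokoltsov, *Kinetic equations for the pure jump models of k-nary interacting particle systems*, Markov Process. Related Fields 12 (2006).

[K2] V. Kolokoltsov, *The central limit theorem for the Smoluchovski coagulation model*, arXiv:0708.0329.

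[LNP] B. Lods, A. Nota, F. Pezzotti, *A Kac model for kinetic annihilation*, arXiv:1904.03447. Numbering refers to the arXiv version.

[MM] S. Mischler, C. Mouhot, *Kac's program in kinetic theory*, Invent. Math. 193 (2013).

[MW] S. Mischler, B. Wennberg, *On the spatially homogeneous Boltzmann equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 16 (1999).

[N] J. Norris, *A consistency estimate for Kac's model of elastic collisions in a dilute gas*, Ann. Appl. Probab. 26 (2016).

[PPS] T. Paul, M. Pulvirenti, S. Simonella, *On the size of chaos in the mean field dynamics*, Arch. Rational Mech. Anal. 231 (2019).

[W] B. Wennberg, *An example of nonuniqueness for solutions to the homogeneous Boltzmann equation*, J. Stat. Phys. 95 (1999).
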